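\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{On the number of solutions of the weak Deligne-Simpson problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{tm}{Theorem}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{prop}[tm]{Proposition}
\newtheorem{rem}[tm]{Remark}
\newtheorem{rems}[tm]{Remarks}
\newtheorem{defi}[tm]{Definition}
\newtheorem{ex}[tm]{Example}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dv}{\underline{\dim}\,}
\newcommand{\C}{\mathbf{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\begin{document}
\maketitle

\section{Introduction}
\subsection{Fuchsian systems and tuples of matrices}

A Fuchsian system on the Riemann sphere, with poles at the finite points
$t_1,\ldots,t_{p+1}$, has the form
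\[
{\rm d}X/{\rm d}t=\Big(\sum_{j=1}^{p+1}A_j/(t-t_j)\Big)X,\qquad A_j\in gl(n,\C).
\]
Since there is no pole at infinity, its residues satisfy
\begin{equation}\label{add}
A_1+\ldots+A_{p+1}=0.
\end{equation}
Analytic continuation along a standard system of loops gives monodromy
matrices $M_j\in GL(n,\C)$ with
\begin{equation}\label{mult}
M_1\ldots M_{p+1}=I.
\end{equation}
The conjugacy classes of these matrices are local data at the poles. In this
paper we classify the tuples which have prescribed local data and commute only
with scalars. The additive version (\ref{add}) and the multiplicative version
(\ref{mult}) are treated together, and $Y_j$ stands for $A_j$ or $M_j$.

\subsection{The weak Deligne-Simpson problem and its variety of solutions}

Fix conjugacy classes $c_j\subset gl(n,\C)$ whose traces have sum $0$, or
classes $C_j\subset GL(n,\C)$ whose determinants have product $1$. The
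{\em Deligne-Simpson problem (DSP)} asks whether these classes contain an
irreducible solution of (\ref{add}), resp.\ (\ref{mult}). The {\em weak DSP}
asks whether they contain a solution with trivial centralizer.

\begin{defi}
Denote by $\V$ the variety of tuples from the given classes which satisfy
(\ref{add}), resp.\ (\ref{mult}), and have trivial centralizer. Denote by $N$
the number of connected components of $\V$. The {\em index of rigidity}
$\kappa$ is $2n^2$ minus the sum of the dimensions of the classes.
\end{defi}

Thus the weak DSP asks whether $N>0$. The variety $\V$ is smooth of dimension
$n^2+1-\kappa$, see \cite{Ko1}. For $\kappa=2$ its components are single
orbits, so {\em $N$ is the number of solutions of the weak DSP up to
conjugacy}.

\subsection{The results known so far}

For $\kappa=2$ an irreducible solution is unique up to conjugacy, and Katz's
algorithm decides whether there is one \cite{Ka}. Reducible solutions were
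studied by Kostov in \cite{Ko1}, where the following notion is introduced.

\begin{defi}
A tuple of classes with $\kappa=2$ is {\em special} if $n=ln_1$ with $n_1>1$
and the closure of the $j$-th class contains the direct sum of $n_1$ copies of
a class of size $l$. These small classes must satisfy the condition on traces
(resp.\ determinants), and their Jordan forms must be {\em good}, i.e.\ the DSP
must be solvable for them with generic eigenvalues. The tuple is
{\em special-diagonal} if the small classes can be chosen diagonalizable.
\end{defi}

\begin{tm}\label{kostov}
(Kostov \cite{Ko1}.) One has $N=0$ for every special-diagonal tuple of classes.
\end{tm}

Kostov expected the same to hold for all special tuples. In an appendix to
\cite{Ko1}, Gabber proved that for $\kappa=2$ the composition factors of a
tuple from $\V$ are rigid.

Since then the DSP has been solved for all classes. The additive version is due
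to Crawley-Boevey \cite{CB3}. In the multiplicative one, sufficiency of his
criterion was proved in \cite{CBS}, and necessity in \cite{CBHu} and
\cite{Sh1}. Connectedness was proved in \cite{Ko3} when the DSP is solvable and
one class has distinct eigenvalues. Shu \cite{Sh2} showed that the moduli space
of semisimple solutions of (\ref{mult}) in the {\em closures} of arbitrary
classes is irreducible when it is not empty. He points out that connectedness
can fail for the classes themselves. These results do not give $N$ when all
solutions are reducible, which is the situation of Theorem~\ref{kostov}. For
examples of that situation see \cite{Ko2} and \cite{Ko4}.

We compute $N$ for all tuples of classes, with no assumption on the
eigenvalues, the Jordan forms or the index of rigidity. The answer is a finite
combinatorial rule. For $\kappa=2$ the proof constructs every solution.

\subsection{The reduction of a tuple of conjugacy classes}

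We encode the classes as in \cite{CB3} and \cite{CBS}. Let
$\xi_{j,1},\ldots,\xi_{j,q_j}$ be the roots of the minimal polynomial of $Y_j$,
with multiplicities, {\em equal roots being listed consecutively}. The
star-shaped quiver $Q$ has vertices $0$ and $[j,i]$, $1\le i<q_j$, and arrows
$a_{j,i}:[j,i]\to[j,i-1]$, where $[j,0]=0$.

Consider the lattice with basis $\alpha_v$ indexed by the vertices. We write
$\beta(v)$ for the coordinates of a vector $\beta$ and call $\beta(0)$ its
{\em rank}. Put $(\alpha_v,\alpha_v)=2$, and for $v\neq v'$ put
$(\alpha_v,\alpha_{v'})=-1$ if $v,v'$ are adjacent and $0$ otherwise. For
$(\gamma,\gamma)=2$ set $s_\gamma\beta=\beta-(\beta,\gamma)\gamma$, and set
$s_v=s_{\alpha_v}$. The classes define the vector
\[
\nu(0)=n,\qquad \nu([j,i])=\rk\,(Y_j-\xi_{j,1})\ldots(Y_j-\xi_{j,i}),
\]
for which $(\nu,\nu)=\kappa$. They also define a homomorphism $\chi$ from the
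lattice to $\C$, resp.\ to $\C^*$:
\[
\begin{array}{lll}
&\chi(\alpha_0)=-\sum_j\xi_{j,1},&\chi(\alpha_{[j,i]})=\xi_{j,i}-\xi_{j,i+1},\\[1mm]
\mbox{resp.}&\chi(\alpha_0)=\prod_j\xi_{j,1}^{-1},&
\chi(\alpha_{[j,i]})=\xi_{j,i}/\xi_{j,i+1}.
\end{array}
\]
The condition on traces or determinants says that $\nu\in\ker\chi$.

\begin{defi}
The {\em reduction} starts with $\beta=\nu$ and $w={\rm id}$. As long as
$\beta$ has non-negative coordinates, is not a basis vector, and satisfies
$(\beta,\alpha_v)>0$ for some $v$, choose such a $v$ and replace $\beta$ by
$s_v\beta$.

If $w\alpha_v\notin\ker\chi$, the step is {\em regular}, and $w$ is replaced by
$ws_v$.

If $w\alpha_v\in\ker\chi$, the step is {\em resonant}. Then $w$ is kept and the
vector $w\alpha_v$ is recorded.
\end{defi}

This is Katz's algorithm, continued past the steps at which it would report
reducibility. It stops because the sum of the coordinates of $\beta$ decreases.
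Let $\gamma_1,\ldots,\gamma_m$ be the recorded vectors, and put
\[
\nu_0=\nu,\qquad d_t=(\nu_{t-1},\gamma_t),\qquad \nu_t=\nu_{t-1}-d_t\gamma_t .
\]
A regular step does not change $w\beta$, and the $t$-th resonant step changes
it from $\nu_{t-1}$ to $\nu_t$. Hence $d_t>0$, and the final values of $\beta$
and $w$ satisfy $w\beta=\nu_m\in\ker\chi$.

Below, $\delta$ denotes the minimal positive imaginary root of an affine
subdiagram $D$ of $Q$. There are three possible outcomes.

\begin{itemize}
\item[A)] Either $\beta$ has a negative coordinate, or $\beta=k\delta$ and
$k'w\delta\in\ker\chi$ for some $0<k'<k$.
\item[B)] $\beta=k\delta+\alpha_\infty$ with $k\ge2$ and $w\delta\in\ker\chi$,
where the vertex $\infty\notin D$ is adjacent to a vertex $o\in D$ with
$\delta(o)=1$. In this case put $\gamma_0=w\alpha_\infty$.
\item[C)] Any other outcome. In this case put $\gamma_0=w\beta$.
\end{itemize}

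For $\kappa=2$ the final $\beta$ has a negative coordinate or is a basis
vector, since otherwise $(\beta,\beta)\le0$.

\subsection{The basic result}

In cases B and C we attach to the reduction a graph $\Gamma$ without loops,
whose vertices are labelled by vectors. It has one vertex for each of the
distinct vectors among $\gamma_0,\ldots,\gamma_m$. In case B it has $k$ more
vertices $z_1,\ldots,z_k$, all labelled by $w\delta$. The rank of a vertex is
the rank of its label. Two distinct vertices with labels $\eta,\eta'$ are
joined by $-(\eta,\eta')$ edges; this number will turn out to be non-negative.
Let $\langle x,x\rangle=2$, and for $x\neq y$ let $-\langle x,y\rangle$ be the
number of edges between $x$ and $y$.

We use Kashiwara's crystal $B(\infty)$ of $\Gamma$, in the following model
\cite{NZ}. Fix a sequence $x_1,x_2,\ldots$ in which each vertex occurs
infinitely often. For a finitely supported sequence of integers
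$b=(b_1,b_2,\ldots)$ put
\[
\varepsilon_x(b)=\max_{i:\;x_i=x}\Big(b_i+\sum_{s>i}\langle x_i,x_s\rangle b_s\Big).
\]
The operator $f_x$ adds $1$ to $b_i$ for the smallest $i$ attaining this
maximum. If $\varepsilon_x(b)>0$, the operator $e_x$ subtracts $1$ from $b_i$
for the largest such $i$. The crystal consists of the sequences obtained from
the zero sequence $u$ by the operators $f_x$. It has the involution
$b^*=f_{x_1}^{b_1}f_{x_2}^{b_2}\ldots u$. Set
$\varepsilon_x^*(b)=\varepsilon_x(b^*)$ and $e_x^*b=(e_xb^*)^*$.

For $1\le t\le m$ and $x=\gamma_t$ define two partial maps, which are the
reflections of Saito \cite{Sa}:
\[
\begin{array}{ll}
T_t^+b=f_x^{\,d_t+c}(e_x^*)^c\,b,\quad c=\varepsilon_x^*(b),&
\mbox{defined if }\varepsilon_x(b)=0;\\[1mm]
T_t^-b=(T_t^+b^*)^*,&\mbox{defined if }\varepsilon_x^*(b)=0.
\end{array}
\]

\begin{defi}
In case C there is one {\em seed}, $f_{\gamma_0}u$. In case B there are $k+1$
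seeds,
\[
b^{(i)}=f_{z_1}\ldots f_{z_i}\,f_{\gamma_0}\,f_{z_{i+1}}\ldots f_{z_k}u,\qquad
0\le i\le k.
\]
A {\em word} $(b;\sigma_1,\ldots,\sigma_m)$ consists of a seed and $m$ signs.
It is {\em admissible} if $b'=T_1^{\sigma_1}\ldots T_m^{\sigma_m}b$ is defined
and $\varepsilon_x(b')=\varepsilon_x^*(b')=0$ for all vertices $x$ of rank $0$.

The {\em multiplicity} $n_x$ of a vertex $x$ is the sum of the numbers $d_t$
with $t\ge1$ and $\gamma_t=x$, increased by $1$ if $x$ is one of
$\gamma_0,z_1,\ldots,z_k$.
\end{defi}

\begin{tm}\label{main}
Let an arbitrary tuple of classes $c_j$ or $C_j$ be given, together with any
reduction of it.

1) In case A the variety $\V$ is empty. In cases B and C its connected
components are in bijection with the admissible words.

2) On a dense subset of every component, the distinct composition factors of a
tuple correspond to the vertices $x$ of $\Gamma$ of positive rank. The factor
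corresponding to $x$ has size equal to the rank of $x$ and occurs $n_x$ times.
\end{tm}

The first consequence extends Katz's uniqueness theorem to reducible tuples and
sharpens Gabber's result.

\begin{cor}\label{rigid}
For $\kappa=2$ all solutions of the weak DSP have the same semisimplification,
and each is conjugate to a tuple defined over the field generated by the
eigenvalues. Their number $N$ is at most $2^m$. It equals $1$ if the DSP is
solvable, and it is even otherwise.
\end{cor}

\begin{cor}\label{conn}
The variety $\V$ is non-empty and connected if and only if either the DSP is
solvable, or one is in case B with $m=0$, $k=2$ and $\gamma_0$ of rank $0$. The
second possibility requires $\kappa=-2$.
\end{cor}

\begin{cor}\label{diag}
For diagonalizable classes one has $N\le2^{n-1}$, and this bound is attained
for every $n$. More precisely, for such classes $2^{r-1}\le N\le2^{\ell-1}$ in
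case C, where $r$ is the number of vertices of $\Gamma$ and
$\ell=\sum n_x\le n$.
\end{cor}

The corollaries and the next three examples are proved in
Section~\ref{corex}.

\begin{ex}\label{exspecial}
Let $n=6$ and $p+1=4$. Let $C_1$ be diagonalizable, with eigenvalues
$\lambda\neq\lambda^{-1}$ of multiplicity $3$ each. Let $C_2,C_3,C_4$ be
unipotent, with Jordan blocks $(2,2,2)$, $(3,3)$ and $(2,1,1,1,1)$. Then
$\kappa=72-18-18-24-10=2$. The tuple is special with $l=2$: the small classes
are those of ${\rm diag}(\lambda,\lambda^{-1})$, of a unipotent Jordan block
(twice), and of $I$. Nevertheless $N=2$. The same holds for classes $c_j$ with
eigenvalues $\pm\lambda\neq0$ and $0$. So Theorem~\ref{kostov} does not extend
to all special tuples.
\end{ex}

\begin{ex}\label{expoch}
Let $n\ge2$. Let $c_1=\ldots=c_n$ be the class of idempotents of rank $1$, and
let $c_{n+1}+I$ be the class of nilpotent matrices of rank $1$. Then $\kappa=2$
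and $N=2^n-2$. So diagonalizability is needed in Corollary~\ref{diag}.
\end{ex}

\begin{ex}\label{exalmost}
Let $n=2k\ge4$. Take four nilpotent or unipotent classes, one with blocks
$(3,2,\ldots,2,1)$ and three with blocks $(2,\ldots,2)$. Then $N=k-1$. For
$k=2$ this realizes the second possibility of Corollary~\ref{conn}.
\end{ex}

\begin{rem}
Theorem~\ref{main} gives a rule for $N$, not a closed formula. In particular we
do not know the largest value of $N$ for given $n$ when Jordan blocks are
allowed.
\end{rem}

\subsection{Plan of the proof of Theorem \protect\ref{main}}

A {\em $\chi$-module} $L$ consists of finite dimensional spaces $L_v$ and of two
maps $a:L_v\to L_{v'}$, $a^*:L_{v'}\to L_v$ for each arrow $a:v\to v'$ of $Q$.
At each vertex $v$ they satisfy
\begin{equation}\label{rel}
\sum_{a\ {\rm into}\ v}aa^*-\sum_{a\ {\rm out\ of}\ v}a^*a=\chi(\alpha_v),\quad
\mbox{resp.}\quad
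\prod_{a\ {\rm into}\ v}(1+aa^*)\prod_{a\ {\rm out\ of}\ v}(1+a^*a)^{-1}
=\chi(\alpha_v).
\end{equation}
In the second relation all factors are required to be invertible, and at $v=0$
they are ordered by $j$. These are the modules over the deformed, resp.\
multiplicative, preprojective algebra \cite{CBHo}, \cite{CBS}. The rank of $L$
is the rank of its dimension vector $\dv L$. For $\alpha_v\in\ker\chi$, let
$S_v$ be the module of dimension $\alpha_v$.

A {\em brick} is a module whose endomorphism algebra is $\C$. Let
$\B(\chi,\beta)$ be the variety of brick structures on the spaces
$\C^{\beta(v)}$. Let $\X(\chi,\beta)$ be the set of their isomorphism classes,
with the quotient of the Zariski topology. Passing to such an orbit space does
not change the set of connected components, because the group is connected.

\begin{prop}\label{dict}
1) The orbit space $\V/GL(n,\C)$ is homeomorphic to an open subset of
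$\X(\chi,\nu)$. It consists of the bricks $L$ with $\Hom(L,S)=\Hom(S,L)=0$ for
all simple modules $S$ of rank $0$.

2) The composition factors of a tuple correspond to the composition factors of
positive rank of its module. Non-isomorphic factors correspond to
non-isomorphic ones.

3) For diagonalizable classes there is no simple module of rank $0$.
\end{prop}

Each resonant step splits the space of bricks in two.

\begin{prop}\label{step}
For $1\le t\le m$ there is a unique simple module $E=E_{\gamma_t}$ of dimension
$\gamma_t$. The space $\X(\chi,\nu_{t-1})$ is the disjoint union of the images
of two open embeddings $R_t^+$ and $R_t^-$, defined respectively on the open
sets
\[
\{L\in\X(\chi,\nu_t):\Hom(L,E)=0\},\qquad\{L\in\X(\chi,\nu_t):\Hom(E,L)=0\}.
\]
The composition factors of $R_t^{\pm}L$ are those of $L$ together with $d_t$
copies of $E$.
\end{prop}

At the end of the reduction the components can be listed.

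\begin{prop}\label{base}
In case A the space $\X(\chi,\nu_m)$ is empty. In cases B and C its connected
components $\X_b$ are irreducible and are indexed by the seeds $b$. The
following subset $\X_b^\circ$ is dense in $\X_b$.

In case C it consists of the simple modules $E_{\gamma_0}$ of dimension
$\gamma_0$.

In case B, for $b=b^{(i)}$, it consists of the bricks with $k+1$ pairwise
non-isomorphic composition factors $E_{\gamma_0},E_{z_1},\ldots,E_{z_k}$, of
dimensions $\gamma_0,w\delta,\ldots,w\delta$, such that
$E_{z_1},\ldots,E_{z_i}$ are quotients and $E_{z_{i+1}},\ldots,E_{z_k}$ are
submodules.
\end{prop}

Thus a module $L\in\X_b^\circ$ determines pairwise non-isomorphic simple
modules $E_x$, one for each vertex $x$ of $\Gamma$. The crystal tells which
sequences of signs can be applied to $L$.

\begin{prop}\label{crystal}
Let $L\in\X_b^\circ$. Then $L'=R_1^{\sigma_1}\ldots R_m^{\sigma_m}L$ is defined
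if and only if $b'=T_1^{\sigma_1}\ldots T_m^{\sigma_m}b$ is defined. In that
case, for all vertices $x$,
\[
\dim\Hom(L',E_x)=\varepsilon_x(b'),\qquad\dim\Hom(E_x,L')=\varepsilon_x^*(b').
\]
\end{prop}

The four propositions are proved in Section~\ref{proofs}. They imply the
theorem as follows. By Propositions~\ref{step} and~\ref{base}, the space
$\X(\chi,\nu)$ is empty in case A. In cases B and C it is a disjoint union of
open pieces, one for each word $(b;\sigma_1,\ldots,\sigma_m)$. The piece is the
homeomorphic image under $R_1^{\sigma_1}\ldots R_m^{\sigma_m}$ of an open
subset of $\X_b$. As $\X_b$ is irreducible, the intersection of the piece with
the open set $\V/GL(n,\C)$ is empty or irreducible. It is non-empty exactly
when it contains the image $L'$ of some $L\in\X_b^\circ$, and then such images
are dense in it.

The composition factors of $L'$ are the $E_x$, with multiplicities $n_x$. By
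Propositions~\ref{dict} and~\ref{crystal}, $L'$ is defined and lies in
$\V/GL(n,\C)$ if and only if the word is admissible. This proves part 1), and
part 2) follows from Proposition~\ref{dict}, 2).~~~$\Box$

\begin{rems}
1) The closest earlier idea is due to Dana, Speyer and Thomas \cite{DST}. They
show that the rigid bricks of an undeformed preprojective algebra are obtained
from simple modules by reflection functors of both signs. These functors, and
their relation with Saito's reflections, go back to Baumann and Kamnitzer
\cite{BK}. The multiplicative resonant reflection appears, for stable modules,
in \cite{Ya}.

2) The preprints \cite{CBHu}, \cite{Sh1} and \cite{Sh2} are used only in the
multiplicative version with $\kappa\le0$.
\end{rems}

\section{The technical tools}

\subsection{Known facts about $\chi$-modules}

Put $h(\beta)=1-(\beta,\beta)/2$ and $g(\beta)=\sum_v\beta(v)^2-1$. Roots are
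those of the Kac-Moody root system of $Q$; they satisfy $h\ge0$. The
{\em fundamental region} $F$ consists of the non-zero vectors $\beta\ge0$ with
connected support and with $(\beta,\alpha_v)\le0$ for all $v$. Its elements are
roots. Let $\Sigma_\chi$ be the set of positive roots $\beta\in\ker\chi$ such
that $h(\beta)>\sum h(\beta_i)$ for every decomposition of $\beta$ into two or
more positive roots $\beta_i\in\ker\chi$. For trivial $\chi$ we write
$\Sigma_0$.

\begin{itemize}
\item[(F1)] For any two $\chi$-modules,
\[
\dim\Ext^1(K,L)=\dim\Hom(K,L)+\dim\Hom(L,K)-(\dv K,\dv L).
\]
The same holds over the preprojective algebra of any graph. See
\cite[Lemma 1]{CB1}, \cite{CBK}, \cite[Theorem 1.6]{CBS}.

\item[(F2)] If $\alpha_v\notin\ker\chi$, the categories of $\chi$-modules and
of $(\chi\circ s_v)$-modules are equivalent, and the equivalence acts on
dimension vectors by $s_v$. In both directions the new space at $v$ is the
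kernel of a surjective map, and the new maps are given by regular formulas in
the old ones and in the values of $\chi$. See \cite[Theorem 5.1]{CBHo},
\cite[Theorem 1.7]{CBS}.

\item[(F3)] The dimension vector of a simple module is a positive root in
$\ker\chi$. For $\beta\in F$, simple modules of dimension $\beta$ exist if and
only if $\beta\in\Sigma_\chi$, and then they form an irreducible variety. In
the additive version this is \cite[Theorem 1.2]{CB2}. In the multiplicative one
the first assertion is \cite[Lemma 1.5 and Theorem 1.8]{CBS}. For $\beta\in F$,
simple modules correspond to irreducible tuples \cite[\S8]{CBS}, and the rest
is \cite[Theorem 1.1]{CBHu} (or \cite{Sh1}) and the main theorem of \cite{Sh2}.

\item[(F4)] Consider the modules of dimension $\beta$ whose distinct
composition factors have given dimensions $\beta_1,\ldots,\beta_r$ and given
multiplicities. They form a constructible set of dimension at most
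$g(\beta)+h(\beta)+\sum_{i=1}^rh(\beta_i)$. See \cite[Corollary 6.4]{CB4},
\cite[\S3]{BS}, \cite[Corollary 7.3]{CBS}.

\item[(F5)] Let $\beta\in F\setminus\Sigma_0$. Then either $\beta=k\delta$ with
$k\ge2$, or the support of $\beta$ consists of two parts joined by one edge
$\{v,v'\}$ with $\beta(v)=1$. In the latter case either $\beta(v')=1$, or the
part containing $v'$ is affine, $\delta(v')=1$, and $\beta$ restricts on it to
$k\delta$ with $k\ge2$. See \cite[Theorem 8.1]{CB2}.

\item[(F6)] Let $E_x$ be finitely many pairwise non-isomorphic simple
$\chi$-modules. Form the graph with $\dim\Ext^1(E_x,E_y)$ edges between
$x\neq y$ and with $h(\dv E_x)$ loops at $x$. The category of modules with all
composition factors among the $E_x$ is equivalent to the category of nilpotent
modules over the preprojective algebra of this graph, and $E_x$ goes to the
simple module $S_x$.

Indeed, one may add to $Q$ two vertices forming a triangle with $0$, and put
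zero spaces there. The algebra is then 2-Calabi-Yau \cite{CBK}, \cite{KaSc}.
Hence the $A_\infty$-algebra $\Ext^*(\bigoplus E_x,\bigoplus E_x)$ is formal
and is Koszul dual to the completed dg preprojective algebra of the graph, see
\cite[Theorem 11.2.1]{VdB}, \cite[\S5.1]{KaSc} or \cite{Da}. The category is
recovered from it by \cite[\S7.7]{Ke}.

\item[(F7)] Let $\Pi(\Gamma)$ be the preprojective algebra of a graph $\Gamma$
without loops. The irreducible components $Z_b$ of the varieties of nilpotent
$\Pi(\Gamma)$-modules are indexed by $b\in B(\infty)$. One has $Z_u=\{0\}$, and
duality of modules takes $Z_b$ to $Z_{b^*}$. If the orbit of $L$ is dense in
$Z_b$ and $c=\varepsilon_x(b)$, then $\dim\Hom(L,S_x)=c$, and the kernel of the
canonical surjection $L\to S_x^c$ has a dense orbit in $Z_{e_x^cb}$. See
\cite[\S5]{KS}.
\end{itemize}

The facts (F3), (F4) and (F5) are not needed for $\kappa=2$.

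\begin{rems}\label{easy}
1) A brick which is not simple cannot have the same simple module $E$ as a
submodule and as a quotient. Otherwise $L\to E\to L$ would be a non-zero
non-invertible endomorphism.

2) By (F1), non-isomorphic simple modules satisfy
$\dim\Ext^1(E,E')=-(\dv E,\dv E')$. So a simple module whose dimension vector
$\gamma$ has $(\gamma,\gamma)=2$ is determined by $\gamma$. Also, $\Gamma$ is
the graph of (F6) for the modules $E_x$ of Proposition~\ref{crystal}, with its
loops removed.

3) If $E_x$ occurs only once in a module, then the loops at $x$ act on the
corresponding nilpotent module by zero. They can then be disregarded.

4) Consider a construction which uses regular formulas and kernels, images or
cokernels of maps of constant rank. After a Zariski local choice of bases it is
a morphism of varieties. Hence it induces a continuous map of orbit spaces. In
particular, the equivalences (F2) induce homeomorphisms.
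\end{rems}

\begin{lm}\label{smooth}
If $\B(\chi,\beta)$ is non-empty, it is smooth of pure dimension
$g(\beta)+2h(\beta)$. Moreover, $\B(\chi',\beta)$ is then non-empty for all
$\chi'$ close to $\chi$ with $\beta\in\ker\chi'$.
\end{lm}

{\em Proof.} This is the module form of the deformation argument of \cite{Ko1}.
The left-hand sides of (\ref{rel}) define a map from a smooth variety of
dimension $2g+2h$ to a smooth variety of dimension $g$. The target consists of
the tuples of matrices with total trace $0$, resp.\ total determinant $1$. The
kernel of the differential at $L$ is the space of cocycles for self-extensions
of $L$. For a brick its dimension is $g+\dim\Ext^1(L,L)=g+2h$, by (F1). So the
map is a submersion at $L$. Finally, being a brick is an open
condition.~~~$\Box$

\begin{lm}\label{tree}
Suppose that the graph of (F6), without its loops, is a tree. Then the bricks
containing each $E_x$ exactly once, and no other factor, correspond to the
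orientations of the tree. The simple quotients correspond to the sources, and
the simple submodules to the sinks.
\end{lm}

{\em Proof.} By (F6), such a module is given by two scalars on each edge, one
for each direction. Their product is $0$ by nilpotency, and then the relations
hold automatically. The module is a brick if and only if on each edge one of
the two is non-zero. On a tree these non-zero scalars can be normalized to
$1$.~~~$\Box$

\subsection{The resonant reflection}

For a simple module $E$, denote by ${\rm soc}_EL$ and ${\rm top}_EL$ the
largest submodule and the largest quotient of $L$ which are direct sums of
copies of $E$.

\begin{lm}\label{refl}
Let $\alpha_v\in\ker\chi$ and $S=S_v$. There is an equivalence $R$ from the
category of $\chi$-modules with $\Hom(L,S)=0$ to the category of $\chi$-modules
with $\Hom(S,L)=0$. It acts on dimension vectors by $s_v$ and induces
homeomorphisms of orbit spaces. There is an exact sequence
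\begin{equation}\label{four}
0\to{\rm soc}_SL\to L\to RL\to{\rm top}_SRL\to0.
\end{equation}
\end{lm}

{\em Proof.} $1^0$. Up to isomorphism the algebra does not depend on the
orientation of $Q$ or on the order of the factors, see \cite{CBHo} and
\cite[Theorem 1.4]{CBS}. So assume that all arrows at $v$ point to $v$. Denote
them by $a_i:W_i\to L_v$ and put $W=\bigoplus W_i$. Define $\iota:L_v\to W$ by
its components $\iota_i=a_i^*$. Define $\pi:W\to L_v$ by $\pi_i=a_i$ in the
additive version, and in the multiplicative one by
\[
\pi_i=G_ia_i,\qquad G_i=\prod_{s<i}(1+a_sa_s^*)=1+\sum_{s<i}\pi_s\iota_s .
\]
The pair $(\iota,\pi)$ determines the maps $a_i,a_i^*$. A family of linear maps
commutes with the $a_i,a_i^*$ if and only if it commutes with $\iota$ and
$\pi$. In particular,
\[
{\rm soc}_SL=\ker\iota,\qquad{\rm top}_SL={\rm coker}\,\pi.
\]

$2^0$. The relation at $v$ reads $\pi\iota=0$. All other conditions involve
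$\iota$ and $\pi$ only through the block matrix $P=\iota\pi$ on $W$. Indeed, in
the additive version $a_i^*a_i=P_{ii}$. In the multiplicative one,
invertibility of the $1+a_ia_i^*$ is equivalent to that of the $G_{i+1}$, hence
to that of the leading blocks $1+P_{\le i,\le i}$, and
\[
a_i^*a_i=\iota_iG_i^{-1}\pi_i=P_{ii}-P_{i,<i}(1+P_{<i,<i})^{-1}P_{<i,i}.
\]

$3^0$. Let $\pi$ be surjective. Define $RL$ by keeping all data away from $v$
and putting $(RL)_v=\ker\pi$. Let $\iota'$ be the inclusion into $W$, and let
$\pi'$ be $P$, viewed as a map $W\to\ker\pi$. Then $\pi'\iota'=0$ and
$\iota'\pi'=P$. By $2^0$, $RL$ is a $\chi$-module, and $\iota'$ is injective.
Its dimension at $v$ is $\dim W-\dim L_v$, as required.

The inverse functor puts ${\rm coker}\,\iota'$ at $v$, with the projection as
$\pi$ and the map induced by $P$ as $\iota$. Continuity follows from
Remark~\ref{easy}, 4). The map $L\to RL$ is $\iota$ at $v$ and the identity
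elsewhere. Its kernel is $\ker\iota$, and its image at $v$ is
${\rm im}\,P={\rm im}\,\pi'$. This gives (\ref{four}).~~~$\Box$

\section{Proof of Theorem \protect\ref{main}\protect\label{proofs}}

\subsection{Proof of Proposition \protect\ref{dict}}

$1^0$. We use the dictionary of \cite{CB3} and \cite{CBS}. Fix a leg $j$, omit
it from the notation and put $a_q=0$. For $0\le i<q$ define an operator on
$L_{[j,i]}$ by
\[
Y^{(i)}=\xi_{i+1}+a_{i+1}a_{i+1}^*,\qquad\mbox{resp.}\quad
Y^{(i)}=\xi_{i+1}(1+a_{i+1}a_{i+1}^*).
\]
The relation at $0$ says that the operators $Y_j=Y^{(0)}$ satisfy (\ref{add}),
resp.\ (\ref{mult}). The relation at $[j,i]$ says that
$Y^{(i)}=\xi_i+a_i^*a_i$, resp.\ $\xi_i(1+a_i^*a_i)$. Hence $a_i$ and $a_i^*$
intertwine $Y^{(i)}$ and $Y^{(i-1)}$. Up to a non-zero scalar one gets
\begin{equation}\label{prod}
(Y^{(i)}-\xi_{i+1})\ldots(Y^{(i)}-\xi_s)=a_{i+1}\ldots a_sa_s^*\ldots a_{i+1}^*,
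\end{equation}
and this is $0$ for $s=q$.

$2^0$. Call $L$ {\em strict} if all $a_{j,i}$ are injective and all $a_{j,i}^*$
are surjective. This is an open condition. For a strict module, (\ref{prod})
identifies $L_{[j,i]}$ with the image of
$(Y_j-\xi_{j,1})\ldots(Y_j-\xi_{j,i})$. Then $a_i$ is the inclusion, and
$a_i^*$ is $Y_j-\xi_i$, resp.\ $\xi_i^{-1}Y_j-1$. Conversely, these formulas
attach a strict module of dimension $\nu$ to every solution from the given
classes. Its endomorphism algebra is the centralizer of the solution. The ranks
$\nu([j,i])$ determine the classes. So by Remark~\ref{easy}, 4), the space
$\V/GL(n,\C)$ is homeomorphic to the set of strict bricks in $\X(\chi,\nu)$.

$3^0$. Suppose that some $a_i$ is not injective. Take the largest such $i$ on
its leg and a vector $y\neq0$ with $a_iy=0$. Then $Y^{(i)}y=\xi_iy$. By
(\ref{prod}), $\xi_i=\xi_s$ for some $s>i$. Equal roots are consecutive, so
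$\xi_i=\xi_{i+1}$. Hence $a_{i+1}a_{i+1}^*y=0$, and $a_{i+1}^*y=0$ by the
choice of $i$. Thus $y$ spans a submodule $S_{[j,i]}$. Dually, if some $a_i^*$
is not surjective, then some $S_{[j,i]}$ is a quotient of $L$. Conversely, a
strict module has no such submodules or quotients.

A non-zero module of rank $0$ has a non-injective map $a_i$. So the simple
modules of rank $0$ are the $S_{[j,i]}$ with $\xi_{j,i}=\xi_{j,i+1}$. This
proves 1) and 3).

$4^0$. The functor $L\mapsto(L_0;Y_1,\ldots,Y_{p+1})$ is exact. A simple module
of positive rank is strict by $3^0$, so it is determined by its tuple. The
tuple is irreducible, because an invariant subspace $U$ gives the submodule
with spaces $U$ and $(Y_j-\xi_{j,1})\ldots(Y_j-\xi_{j,i})U$. This proves
2).~~~$\Box$

\subsection{Proof of Proposition \protect\ref{step}}

$1^0$. Let $\beta$, $w$, $v$ be the data just before the $t$-th resonant step.
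Compose the equivalences (F2) for the preceding regular steps. This identifies
$(\chi\circ w)$-modules with $\chi$-modules, acts on dimension vectors by $w$
and induces homeomorphisms. Let $E$ be the image of $S_v$. It is simple of
dimension $w\alpha_v=\gamma_t$, and it is unique by Remark~\ref{easy}, 2).
Lemma~\ref{refl} now holds for $\chi$-modules, with $E$ and $s_{\gamma_t}$ in
place of $S$ and $s_v$.

$2^0$. Let $K$ be a brick of dimension $\nu_{t-1}=w\beta$. As
$(\nu_{t-1},\gamma_t)>0$, at least one of $\Hom(K,E)$ and $\Hom(E,K)$ is
non-zero, by (F1). As $\beta\neq\alpha_v$, one has $K\not\cong E$, so exactly
one is non-zero, by Remark~\ref{easy}, 1). Therefore $\X(\chi,\nu_{t-1})$ is
the disjoint union of the open sets $\Hom(E,K)=0$ and $\Hom(K,E)=0$. By
Lemma~\ref{refl} these are the images of $R_t^+=R$ and $R_t^-=R^{-1}$. The
statement on composition factors follows from (\ref{four}).~~~$\Box$

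\subsection{Proof of Proposition \protect\ref{base}}

$1^0$. Let $\beta$ and $w$ have their final values and put $\chi'=\chi\circ w$.
By (F2) it suffices to study $\B=\B(\chi',\beta)$, where $\beta\in\ker\chi'$.
If $\beta$ has a negative coordinate, then $\B$ is empty. If $\beta=\alpha_v$,
then $\B$ consists of $S_v$. This settles the case $\kappa=2$.

Otherwise $(\beta,\alpha_v)\le0$ for all $v$. Along each leg the sequence
$\beta(0),\beta([j,1]),\ldots,0$ is then convex and non-negative, so it
decreases strictly until it reaches $0$. Hence $\beta\in F$, and a vertex with
coordinate $1$ is the end of a leg of the support. By (F5), either
$\beta\in\Sigma_0$, or $\beta$ equals $k\delta$ or $k\delta+\alpha_\infty$,
with $k\ge2$ and with $\infty$ placed as in case B.

By Lemma~\ref{smooth} the connected components of $\B$ are irreducible of
dimension $g(\beta)+2h(\beta)$. By (F4), on a dense subset of $\B$ the
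dimensions $\beta_1,\ldots,\beta_r$ of the {\em distinct} composition factors
satisfy
\begin{equation}\label{ineq}
h(\beta_1)+\ldots+h(\beta_r)\ge h(\beta).
\end{equation}

$2^0$. Consider a decomposition of $k\delta+\alpha_\infty$ into positive roots.
One term is $\alpha_\infty+\eta$ with $\eta$ supported on $D$, and
\[
h(\alpha_\infty+\eta)=\eta(o)-(\eta,\eta)/2\le\eta(o),
\]
with equality only if $\eta$ is a multiple of $\delta$. The other terms are
roots of $D$. The real ones have $h=0$. The imaginary ones are multiples of
$\delta$, have $h=1$, and are at most $k-\eta(o)$ in number. So the sum of the
values of $h$ is at most $k=h(k\delta+\alpha_\infty)$. Equality holds only if,
for some $k'$, the terms are $\alpha_\infty+k'\delta$ and $k-k'$ copies of
$\delta$.

$3^0$. {\em Case C.} We claim that $\beta\in\Sigma_{\chi'}$. This is clear if
$\beta\in\Sigma_0$. If $\beta=k\delta$, a decomposition violating the
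definition of $\Sigma_{\chi'}$ contains a term $k'\delta$, which gives case A.
If $\beta=k\delta+\alpha_\infty$, such a decomposition contains $\delta$ by
$2^0$, which gives case B. This proves the claim. By (F3) the simple modules
form a non-empty irreducible subset of $\B$, and by (\ref{ineq}) this subset is
dense.

$4^0$. {\em Case A, with $\beta=k\delta$.} Let $k_0<k$ be the least positive
integer with $k_0\delta\in\ker\chi'$, and suppose that $\B$ is non-empty.
Deform $\chi'$, keeping $\chi'(\delta)$ fixed and avoiding countably many
proper subvarieties. By Lemma~\ref{smooth} we may then assume that the only
vectors of $\ker\chi'$ supported on $D$ are the multiples of $k_0\delta$.

Among these only $k_0\delta$ lies in $\Sigma_{\chi'}$. By (F3) a brick
therefore has $k/k_0\ge2$ composition factors, all of dimension $k_0\delta$. By
(F1) there are no extensions between non-isomorphic ones. A brick is
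indecomposable, so all its factors are isomorphic. This contradicts
Remark~\ref{easy}, 1).

$5^0$. {\em Case B.} Here $\delta,\alpha_\infty\in\ker\chi'$. There is no
simple module of dimension $\alpha_\infty+k'\delta$ with $k'\ge1$. For $k'\ge2$
this follows from (F3) and $2^0$. For $k'=1$ it follows from
Remark~\ref{easy}, 2), since $(\alpha_\infty+\delta,\alpha_\infty)=1$. Now
(\ref{ineq}) and $2^0$ show that on a dense subset $\B^\circ$ of $\B$ the
factors are $S_\infty$ and $k$ pairwise non-isomorphic modules
$E_1,\ldots,E_k$ of dimension $\delta$.

As $\delta\in\Sigma_{\chi'}$, the simple modules of dimension $\delta$ form a
non-empty irreducible variety $U$. By Lemma~\ref{smooth} their isomorphism
classes depend on two parameters. The graph of $S_\infty,E_1,\ldots,E_k$,
without loops, is a star with centre $S_\infty$. By Lemma~\ref{tree}, for each
subset of $\{E_1,\ldots,E_k\}$ exactly one brick has the members of this subset
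as quotients and the other $E_s$ as submodules. Let $\B_i\subset\B^\circ$ be
the part where this subset has $i$ elements. Then $\B^\circ$ is the disjoint
union of $\B_0,\ldots,\B_k$.

$6^0$. After renumbering the $E_s$, a module from $\B_i$ has a filtration with
successive quotients
\[
E_{i+1}\oplus\ldots\oplus E_k,\qquad S_\infty,\qquad E_1\oplus\ldots\oplus E_i.
\]
Let $K,K'$ be modules without common composition factors. By (F1), the vector
space of cocycles for extensions of $K'$ by $K$ has dimension
\[
\sum_v\dim K_v\dim K'_v-(\dv K,\dv K'),
\]
which depends only on the dimension vectors. So the block triangular modules
with the above diagonal blocks form a tower of two vector bundles over an open
subset of $U^k$. This variety is irreducible. The bricks form a non-empty open
subset of it, and the union of their orbits is $\B_i$. Hence $\B_i$ is
irreducible and constructible.

The semisimplifications of the modules from $\B_i$ depend on $2k$ parameters,
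and each orbit has dimension $g(\beta)$. So $\dim\B_i\ge g(\beta)+2k=\dim\B$.
Disjoint constructible sets cannot be dense in the same component. Thus the
closures of $\B_0,\ldots,\B_k$ are the distinct components of $\B$.~~~$\Box$

\subsection{Proof of Proposition \protect\ref{crystal}}

$1^0$. Put $K_m=L$ and $K_{t-1}=R_t^{\sigma_t}K_t$, as long as this is defined.
All composition factors of these bricks are among the $E_x$. A factor with
self-extensions is none of $E_{\gamma_1},\ldots,E_{\gamma_m}$, so it occurs
only once. By (F6) and Remarks~\ref{easy}, 2) and 3), we may regard the $K_t$
and their subquotients as nilpotent $\Pi(\Gamma)$-modules, with $E_x=S_x$.

$2^0$. Let $\mu_t$ be the dimension vector of $K_t$ over $\Pi(\Gamma)$. We
claim that $\langle\mu_t,\mu_t\rangle=2$. This holds for $t=m$, because $\mu_m$
is a single vertex or the sum of the vertices of a star. For $x=\gamma_t$ one
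has $\langle\mu_t,x\rangle=(\nu_t,\gamma_t)=-d_t$. So $\mu_{t-1}=\mu_t+d_tx$ is
the reflection of $\mu_t$ in $x$, and the claim follows.

By (F1) for $\Pi(\Gamma)$, the brick $K_t$ has no self-extensions over
$\Pi(\Gamma)$. Its orbit is therefore open, and so it is dense in one component
$Z_{b(K_t)}$.

$3^0$. One has $b(L)=b$. In case C this is clear. In case B, remove from the
top of $L$ successively
$E_{z_1},\ldots,E_{z_i},E_{\gamma_0},E_{z_{i+1}},\ldots,E_{z_k}$, and apply
(F7) each time. This gives $b(L)=b^{(i)}$.

$4^0$. Let $x=\gamma_t$. By (F7), $R_t^+K_t$ is defined exactly when
$\varepsilon_x(b(K_t))=0$, i.e.\ when $T_t^+b(K_t)$ is defined. Suppose that it
is, and let $K$ be the image of the map $K_t\to R_t^+K_t$ in (\ref{four}).

On the one hand $K=K_t/{\rm soc}_{E_x}K_t$. By the dual of (F7) its orbit is
dense in the component indexed by $(e_x^*)^cb(K_t)$, where
$c=\varepsilon_x^*(b(K_t))$. On the other hand $K$ is the kernel of the map
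from $R_t^+K_t$ onto ${\rm top}_{E_x}R_t^+K_t$, and this quotient has length
$d_t+c$. By (F7),
\[
e_x^{\,d_t+c}\,b(R_t^+K_t)=(e_x^*)^c\,b(K_t),\qquad\mbox{i.e.}\quad
b(R_t^+K_t)=T_t^+b(K_t).
\]
For the sign $-$, use (\ref{four}) for the map $R_t^-K_t\to K_t$ and argue
dually. The proposition follows by descending induction on $t$ and by
(F7).~~~$\Box$

\section{Proofs of the corollaries and of the examples\protect\label{corex}}

\subsection{Proof of Corollaries \protect\ref{rigid} and \protect\ref{conn}}

$1^0$. The DSP is solvable if and only if there is a simple module of dimension
$\nu$. This follows from Proposition~\ref{dict} and Remark~\ref{easy}, 1). For
$m\ge1$ there is no such module, as $(\nu,\gamma_1)>0$ and $\nu\neq\gamma_1$.
For $m=0$, the proof of Proposition~\ref{base} shows that there is one exactly
in case C.

$2^0$. Duality reverses the orientations in Lemma~\ref{tree}. So the involution
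$*$, composed with the symmetry $z_s\mapsto z_{k+1-s}$ of $\Gamma$, takes
$b^{(i)}$ to $b^{(k-i)}$. In case C the involution $*$ fixes the seed. In both
cases $T_t^+$ and $T_t^-$ are exchanged. We get an involution of the set of
admissible words which changes all signs. Hence $N$ is even if $m\ge1$.

$3^0$. Let $m=0$. Then $N=0$ in case A and $N=1$ in case C. In case B the
vertices $z_s$ have positive rank, since the simple modules of rank $0$ have no
self-extensions. So $N=k+1$ if $\gamma_0$ has positive rank. Otherwise exactly
the seeds $b^{(0)}$ and $b^{(k)}$ are excluded, and $N=k-1$. In case B one has
$\kappa=2-2k$. This proves Corollary~\ref{conn}.

$4^0$. For $\kappa=2$, every brick of dimension $\nu$, strict or not, has the
form $R_1^{\sigma_1}\ldots R_m^{\sigma_m}E_{\gamma_0}$. Its composition factors
do not depend on the signs. It is built from a one-dimensional module by the
constructions of (F2) and Lemma~\ref{refl}, which are defined over the field
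generated by the $\xi_{j,i}$. Together with $1^0$--$3^0$ this proves
Corollary~\ref{rigid}.~~~$\Box$

\begin{rems}\label{last}
1) Suppose that $\nu$ is the sum of the dimension vectors of pairwise
non-isomorphic simple modules without self-extensions, whose graph is a tree.
Then $\kappa=2$. By $4^0$ and Lemma~\ref{tree}, $N$ is the number of
orientations of the tree in which no vertex of rank $0$ is a source or a sink.

2) Theorem~\ref{kostov} is seen in $\Gamma$ as follows. As in \cite{Ko1},
deform the eigenvalues so that the only non-genericity relations are multiples
of the one given by the small classes. Let $E$ be the simple module solving the
DSP for these classes. A vertex of positive rank has a label
$\gamma=e\,\dv E+\eta$ with $e>0$, where $\eta$ is a combination of dimension
vectors of simple modules of rank $0$. Its coefficients are non-negative,
because diagonalizable matrices minimize the ranks of the products
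$(Y_j-\xi_{j,1})\ldots(Y_j-\xi_{j,i})$. By Remark~\ref{easy}, 2), one gets
$2=(\gamma,\gamma)\le e(\gamma,\dv E)$, and hence $\gamma=\dv E$. So $\Gamma$
has only one vertex of positive rank. A strict brick would have $E$ both as a
submodule and as a quotient, which is impossible for $n_1>1$.
\end{rems}

\subsection{Proof of Corollary \protect\ref{diag}}

$1^0$. By Proposition~\ref{dict}, 3), all vertices have positive rank, so
$\ell=\sum n_x\le n$. Let $\ell_0$ be the number of seeds, which is $1$ or
$k+1$. Then $\ell=\ell_0+\sum d_t\ge\ell_0+m$, and
$N\le\ell_02^m\le2^{\ell-1}$.

$2^0$. In case C, every sequence of signs which can be applied gives an
admissible word. A brick of dimension $\nu_t$ differs from $E_{\gamma_t}$,
since $(\nu_t,\gamma_t)<0$. By Remark~\ref{easy}, 1), at least one of
$R_t^{\pm}$ is defined on it. Both are defined if $E_{\gamma_t}$ is not yet
among its factors, and this happens for $r-1$ values of $t$. Hence
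$N\ge2^{r-1}$.

$3^0$. To see that the bound is attained, let $n\ge2$ and let
$\lambda_1,\ldots,\lambda_n$ be general numbers. Take the three classes of the
direct sum of the scalar solutions $(\lambda_i,-\lambda_i,0)$, $i<n$, and
$(\lambda_n,-\lambda_n-1,1)$ of (\ref{add}). For (\ref{mult}), take their
exponentials.

If two scalar solutions differ in $e$ places, then the difference of their
dimension vectors is a sum of $e$ real roots on different legs. So the scalar
product of these vectors is $2-e$. The graph of our $n$ solutions is therefore
a star with $n-1$ edges, and $N=2^{n-1}$ by Remark~\ref{last}, 1).~~~$\Box$

\subsection{The examples}

$1^0$. In Example~\ref{exspecial} write $j$ for $[j,1]$ and $3'$ for $[3,2]$.
In the order $0,1,2,3,3',4$ one has $\nu=(6,3,3,4,2,1)$. With
$\xi_{1,1}=\lambda$ one has $\chi(\beta)=\lambda^{2\beta(1)-\beta(0)}$, or
$\lambda(2\beta(1)-\beta(0))$ in the additive version. Perform the reduction at
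the vertices
\[
0,\ 1,\ 2,\ 3,\ \underline{0},\ 3,\ 2,\ 1,\ 0,\ \underline{3'},\
\underline{3},\ 0,\ 1,\ 2,\ 4,
\]
where the resonant steps are underlined. It ends with $\beta=\alpha_0$ and
gives $d_1=d_2=d_3=2$,
\[
\gamma_1=2\alpha_0+\alpha_1+\alpha_2+\alpha_3,\quad\gamma_2=\alpha_{3'},\quad
\gamma_3=\alpha_3,\quad\gamma_0=2\alpha_0+\alpha_1+\alpha_2+\alpha_4.
\]
The graph $\Gamma$ is the chain $\gamma_0,\gamma_3,\gamma_2,\gamma_1$, with a
double edge between $\gamma_0$ and $\gamma_3$.

Each operator $T_t^{\pm}$ introduces a new vertex, so all eight sequences of
signs can be applied. In the resulting $\Pi(\Gamma)$-module the maps between
$\gamma_t$ and its predecessor in the chain go in one direction only, chosen by
$\sigma_t$. They form an isomorphism of two-dimensional spaces (on the double
edge, when taken together). So the conditions at the vertices $\gamma_3$ and
$\gamma_2$ of rank $0$ say that neither is a source or a sink. This means
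$\sigma_1=\sigma_2=\sigma_3$, and $N=2$.

$2^0$. In Example~\ref{expoch}, consider the $n$ scalar solutions in which one
of $A_1,\ldots,A_n$ is $1$, the others are $0$, and $A_{n+1}=-1$. The vector
$\nu$ is the sum of their dimension vectors and of $\alpha_{[n+1,1]}$. The
graph is a star with $n$ edges whose centre has rank $0$. By
Remark~\ref{last}, 1), $N=2^n-2$.

$3^0$. In Example~\ref{exalmost}, $\chi$ is trivial and
$\nu=k\delta+\alpha_\infty$, with $D$ of type $\tilde D_4$. This is case B with
$m=0$ and $\gamma_0$ of rank $0$, so $N=k-1$.~~~$\Box$

\end{document}
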